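# Sublinear approximations of arbitrary subgraphs in sparse graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of $(1\pm\varepsilon)$-approximating the number $n_H$ of copies of a fixed pattern $H$ in a graph accessed by degree, neighbor and pair queries. Eden, Ron and Seshadhri showed that cliques can be counted faster when the graph has low arboricity, and in particular when it comes from a minor-closed family. We extend both conclusions to every pattern.

Let $H$ have $k$ vertices and independence number $\iota$. For $n$-vertex graphs of arboricity at most $\alpha$, we give an algorithm with running time $O^*(n^{\iota}\alpha^{k-\iota}/n_H)$. With uniform edge samples the time is $O^*(U/n_H)$, where $U$ is the largest number of copies that the numbers of vertices and edges and the arboricity allow. This contains the $O^*(m^{\rho(H)}/n_H)$ bound of Assadi, Kapralov and Khanna as a special case. Whenever they are sublinear, both bounds are optimal for every colored pattern and almost every uncolored one.

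For families of bounded expansion, such as planar graphs, we prove a dichotomy. If the extremal number of copies in the family is $\Theta(n^f)$, then either $n^{f+o(1)}/n_H$ queries suffice, or $\Omega(n)$ queries are needed for colored copies even when $n_H=\Theta(n^f)$. A combinatorial criterion decides which case holds.

## 1 Introduction

Estimating how often a small pattern occurs in a large graph is a central problem in sublinear algorithms. In the *standard model*, an algorithm knows the vertex set of a graph $G$ with $n$ vertices and $m$ edges. It may ask for the degree of a vertex, for its $i$th neighbor, or whether two vertices are adjacent. In the *augmented model* it also knows $m$ and can sample uniform edges.

Eden, Ron and Seshadhri [ERS20], henceforth ERS, showed that arboricity is the right parameter for counting $k$-cliques. If $G$ has arboricity at most $\alpha$, their number $n_k$ can be approximated in time $O^*(n\alpha^{k-1}/n_k)$. In a minor-closed family this is $O^*(n/n_k)$.

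For general patterns, the benchmark is the $O^*(m^{\rho(H)}/n_H)$ bound of Assadi, Kapralov and Khanna [AKK19] in the augmented model, where $\rho(H)$ is the fractional edge-cover number. This bound does not benefit from low arboricity. A typical pattern has $\rho(H)=k/2$, yet it has only $n^{O(\log k)}$ copies in a graph of constant arboricity. On such graphs the bound is never sublinear. We ask what the complexity is for an arbitrary pattern in a sparse graph.

Throughout, $H$ is a fixed graph with $k$ vertices, none of them isolated. An *embedding* is an injective homomorphism from $H$ to $G$. The symbol $n_H$ denotes one of three counts:

- *plain*: the number of embeddings;
- *induced*: the number of embeddings that also preserve non-edges;
- *colored*: the number of embeddings that send each $v\in V(H)$ to a vertex of color $v$, where the vertices of $G$ carry colors that can be queried.

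Our algorithms handle all three and succeed with probability at least $2/3$. Constants may depend on $H$. The notation $O^*$ hides polynomials in $\log n$ and $1/\varepsilon$, whose degree may depend on $H$.

### 1.1 Results

Let $\iota$ be the independence number of $H$.

**Theorem 1.** *For every $H$ there is an algorithm in the standard model that, given $\varepsilon$ and an upper bound $\alpha$ on the arboricity of $G$, outputs a $(1\pm\varepsilon)$-approximation of $n_H$ in expected time*
$$O^*\!\left(\frac{n^{\iota}\alpha^{k-\iota}}{n_H}\right).$$
*It never makes more than $O(n+m)$ queries.*

Edge samples give a finer bound. Define
$$U(n,M,\alpha)=\max\Big\{\prod_{v\in V(H)}x_v \;:\; 1\le x_v\le n\ \ \forall v,\quad x_ux_v\le M \text{ and } \min\{x_u,x_v\}\le\alpha\ \ \forall uv\in E(H)\Big\}.$$
Replacing each vertex $v$ of $H$ by about $x_v$ copies gives a graph with $O(n)$ vertices, $O(M)$ edges, arboricity $O(\alpha)$ and $\Omega(U)$ embeddings. Our analysis shows that such graphs have $O^*(U)$ embeddings. Note that $U(n,n\alpha,\alpha)=n^\iota\alpha^{k-\iota}$.

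**Theorem 2.** *In the augmented model, the same approximation can be computed in expected time $O^*(U(n,m,\alpha)/n_H)$.*

By linear programming duality $U\le m^{\rho(H)}$, so Theorem 2 includes the bound of [AKK19]. For $\alpha^2\le m\le n\alpha$ it gives $m\alpha^{k-2}/n_H$ for the $k$-clique. For the cycle of length $2\ell+1$ it gives $m^{\ell}\alpha/n_H$, in place of $m^{\ell+1/2}/n_H$.

A graph is a *core* if it has no homomorphism to a proper subgraph. Cliques, odd cycles and almost all graphs are cores. A graph is *twin-free* if no two vertices have the same neighborhood.

**Theorem 3.** *There is a constant $c=c(H)>0$ for which the following holds. Let $\alpha\ge 1/c$, $\alpha^2\le M\le n\alpha$ and $1\le T\le c\,U(n,M,\alpha)$. Consider distinguishing $n_H=0$ from $n_H\ge T$ in $n$-vertex graphs with at most $M$ edges and arboricity at most $\alpha$. Even in the augmented model, this requires $\Omega(\min\{M,\,U(n,M,\alpha)/T\})$ queries in each of these cases:*

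1. *colored counting, for every $H$;*
2. *plain counting, when $H$ is a core other than $K_2$;*
3. *induced counting, when $H$ is twin-free with minimum degree at least two;*
4. *plain counting, when $H$ is twin-free and not a matching, $\alpha$ is a constant, and $M=n\alpha$.*

A restricted family may contain far fewer copies than its arboricity allows. Let $\mathcal G$ be a subgraph-closed family of bounded expansion, such as any proper minor-closed family, and let $H\in\mathcal G$.

A *flap system* is a collection of nonempty connected sets $A_1,\dots,A_j\subseteq V(H)$, pairwise disjoint and non-adjacent, with the following property. For every $s$, replacing each $A_i$ by $s$ copies, all attached to the neighborhood $N(A_i)$ as $A_i$ is, gives a graph in $\mathcal G$. Let $f$ be the largest size of a flap system. It is known that $n^f$ is the order of the extremal number of copies [HJW22, Liu21]. Call $H$ *exposed* in $\mathcal G$ if every flap system of size $f$ satisfies $\bigcup_i (A_i\cup N(A_i))=V(H)$.

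**Theorem 4.** *In the standard model:*

1. *If $H$ is exposed, then $n_H$ can be $(1\pm\varepsilon)$-approximated in every $G\in\mathcal G$ with $(n^{f+o(1)}/n_H)\cdot\mathrm{poly}(1/\varepsilon)$ expected queries.*
2. *Suppose that $\mathcal G$ is closed under adding vertices of degree at most one, and let $1\le T\le (cn)^f$ for a small constant $c>0$. Consider colored counting, or plain counting of a core other than $K_2$. Distinguishing $n_H=0$ from $n_H\ge T$ requires $\Omega(\min\{n,n^f/T\})$ queries if $H$ is exposed, and $\Omega(n)$ queries otherwise.*

**Corollary 5.** *In planar graphs, every 3-connected planar pattern can be approximately counted with $(n^{1+o(1)}/n_H)\cdot\mathrm{poly}(1/\varepsilon)$ expected queries. In contrast, plain counting of the tree obtained by subdividing each edge of $K_{1,3}$ once requires $\Omega(n)$ queries, even when $n_H$ has the largest possible order $n^3$.*

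Some restriction on uncolored lower bounds is unavoidable, since stars can be counted faster [GRS11, ERS19]. We do not determine the complexity of every uncolored pattern. We also do not find the analogue, for general $H$, of the additive term $n/n_k^{1/k}$ with which ERS replace edge samples when $m\ll n\alpha$. Theorem 4 concerns queries rather than time.

### 1.2 Related work

Sublinear algorithms in the standard model are known for stars [GRS11], triangles [ELRS17], cliques [ERS18] and Hamiltonian patterns [ELRR25]. Arbitrary patterns were treated in the augmented model in [AKK19, FGP20]. Bounds that depend on the arboricity were obtained for stars [ERS19], for cliques [ERS20], and for triangles without knowledge of $\alpha$ [ERV25]. To our knowledge, none was known for general patterns.

Algorithms that read the whole graph exploit arboricity through an acyclic orientation of small outdegree. This approach goes back to Chiba and Nishizeki [CN85] and was developed for general patterns in [Bre21, BR21]. The independence number appears in this context in [BR21], and in the extremal results of [HW22]. Given such an orientation, the sampler of Wang and Tao [WT24] finds a copy in time proportional to an extremal bound divided by $n_H$. Our algorithm has no access to the orientation.

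Testing $H$-freeness in minor-closed families was studied by Czumaj and Sohler [CS19]. That problem assumes linearly many edge-disjoint copies, and it does not ask for their number.

We borrow several ideas. The iterative sampling of partial copies, and the notions of sociable and costly prefixes, are from ERS. We use the spine description of size-biased branching processes [LPP95] and the waiting-time estimator of Karp, Luby and Madras [KLM89]. Section 6 uses the fraternal augmentations of Nešetřil and Ossona de Mendez [NO08]. The edge switching in our lower bounds follows [ELRS17, ER18].

### 1.3 Organization of the paper

Section 2 gives an informal overview, and Section 3 contains preliminaries. Section 4 proves the main combinatorial inequality, and Section 5 presents the algorithm for bounded arboricity. Section 6 treats bounded expansion. Section 7 completes the upper bounds, and Section 8 proves the lower bounds.

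## 2 Overview of the algorithms and the main ideas

### 2.1 Charging wasted work to an extremal graph

We extend random partial embeddings one vertex at a time. The cost of a step is roughly
$$\frac{(\text{number of prefixes})\cdot(\text{candidates per prefix})\cdot(\text{extensions of a useful prefix})}{n_H}.$$
The first two factors include prefixes that lead nowhere, and these may look very different from the useful ones. For example, a pattern vertex that takes few values in actual copies may take $n$ values in useless prefixes.

We put an independent set of $H$ first in the order, choosing it so that every other vertex of the copy is an out-neighbor of one of its members. A useless prefix has such a set as well, possibly a different one. From that set we build a feasible point of the program defining $U$, whose value bounds the product of all three factors.

### 2.2 Estimating by isolation

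Different copies need different orders, and a prefix with many extensions causes high variance. ERS deal with this through an assignment rule that they verify recursively.

We instead discard any run that finds more than one copy. This lowers the probability of returning a given copy by an unknown factor. However, the factor can be measured: plant the copy in a fresh run, and check whether it stays alone.

### 2.3 Finding flaps locally

In a family of bounded expansion, most copies are determined by one vertex from each of $f$ flaps. The difficulty is to recover a flap from that vertex without exploring too much. We compute fraternal augmentations locally, using the cost of exploring a vertex as its weight. The average cost per vertex is $n^{o(1)}$. If $H$ is exposed, the flaps then reveal the entire copy.

## 3 Preliminaries

We write $u,v,w$ for vertices of $H$, and $y,z$ for vertices of $G$. A graph of arboricity at most $\alpha$ has an acyclic orientation with outdegrees at most $\min\{2\alpha,\sqrt{2m}\}$. We fix one, for the analysis only.

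Both algorithms first produce an additive estimate, given an upper bound $T\ge n_H$. They use the following lemma.

**Lemma 3.1 (Sample and check).** *Let $\Phi$ be a set with $|\Phi|\le T$, and let $\theta>0$ be known. Suppose that a procedure* Check$(\varphi)$ *accepts with probability $a(\varphi)$, and that a procedure* Sample *returns each $\varphi\in\Phi$ with probability $\theta a(\varphi)$ and otherwise fails. Suppose that $a(\varphi)\ge a_0$ for all but $\varepsilon T$ elements, and let $J=\lceil\ln(1/\varepsilon)/a_0\rceil$.*

*Then $|\Phi|$ can be estimated to within $3\varepsilon T$, with probability at least $3/4$, using $\lceil 4J/(\theta T\varepsilon^2)\rceil$ calls to* Sample *and $O(J/\varepsilon^2)$ expected calls to* Check.

*Proof.* Call Sample, and set $Z=0$ if it fails. If it returns $\varphi$, call Check$(\varphi)$ until it accepts or $J$ calls have been made. Let $Z$ be the number of these calls divided by $\theta$. Then
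$$\mathbb E Z=\sum_{\varphi\in\Phi}\big(1-(1-a(\varphi))^J\big)\in\big[\,|\Phi|-2\varepsilon T,\ |\Phi|\,\big].$$
Since $0\le Z\le J/\theta$, its variance is at most $JT/\theta$. Average the stated number of independent copies and apply Chebyshev's inequality. Each copy makes at most $\min\{J,\theta T\}$ calls to Check in expectation. ∎

## 4 Kernels and the work bound

We treat Theorems 1 and 2 together. Set $M=n\alpha$ in the standard model and $M=m$ in the augmented model. Decreasing $\alpha$ to $n$ or to $\sqrt m$, respectively, if necessary, we may assume that
$$m\le M,\qquad \alpha^2\le M\le n\alpha,$$
and that outdegrees are at most $2\alpha$. Write $U=U(n,M,\alpha)$.

A *profile* assigns a power of two $d_v\le n$ to every $v\in V(H)$. There are $O(\log^k n)$ profiles, and we fix one until Section 7. Let $V_v$ be the set of vertices of $G$ with degree in $[d_v,2d_v)$. We assume that every $V_v$ is nonempty; otherwise the profile has no copies, and the algorithm below correctly finds none within the same budget.

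A *partial map* on $S\subseteq V(H)$ is a homomorphism $\psi$ from $H[S]$ to $G$ with $\psi(v)\in V_v$ for all $v\in S$. Let $\Phi$ be the set of partial maps on $V(H)$ that are counted by $n_H$. Membership in $\Phi$ can be checked with $O(1)$ queries. Put
$$\rho_v=\min\Big\{n,\ \frac{2M}{\min\{d_v,\alpha\}}\Big\}.$$
Since $d_v|V_v|\le 2m$, we have $|V_v|\le\rho_v$.

**Definition 4.1 (Kernel).** A *kernel* of a partial map $\psi$ on $S$ is an independent set $K$ of $H[S]$ such that every $u\in S\setminus K$ has a neighbor $v\in K$ for which $\psi(u)$ is an out-neighbor of $\psi(v)$.

Every partial map has a kernel. Indeed, $\psi$ induces an acyclic orientation of $H[S]$. Scan $S$ in topological order, and take each vertex that has no in-neighbor already taken.

**Definition 4.2 (Plan).** For each maximal independent set $I$ of $H$, fix an order $v_1,\dots,v_k$ in which $I$ comes first. Let $S_i=\{v_1,\dots,v_i\}$, and let $P_i$ be the number of partial maps on $S_i$, with $P_0=1$. Define
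$$D_i=\min\{2d_u: u\in S_{i-1},\ uv_i\in E(H)\},\qquad c_i=\min\{\rho_{v_i},D_i\},$$
where the minimum of the empty set is $\infty$. Define also
$$b_{v_i}=\begin{cases}\rho_{v_i}& v_i\in I,\\ \min\{2k\alpha,D_i\}& v_i\notin I,\end{cases}\qquad\qquad \tau_i=\prod_{j>i}b_{v_j}.$$

The two parameters $c_i$ and $\tau_i$ have the following meaning.

**Claim 4.3.** *(a) Given a partial map on $S_{i-1}$, a trial with $O(1)$ queries returns each extension to $S_i$ with probability exactly $1/c_i$, and otherwise fails.*

*(b) A partial map on $S_i$ has at most $\tau_i$ extensions in $\Phi$ that have $I$ as a kernel.*

*Proof.* (a) Let $w=v_i$. There are three cases.

- If $c_i=2d_u$ for an earlier neighbor $u$, query a uniform position in $\{1,\dots,2d_u\}$ of the adjacency list of the image of $u$.
- Otherwise, if $c_i=n$, pick a uniform vertex.
- Otherwise $\rho_w<n$, which happens only in the augmented model. Take a random endpoint $y$ of a uniform edge. If $y\in V_w$, keep it with probability $\min\{d_w,\alpha\}/\deg(y)$.

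In every case, check the degree and the required adjacencies.

(b) A vertex $v\in I$ has at most $\rho_v$ possible images. The image of $v_j\notin I$ is one of at most $2k\alpha$ out-neighbors of the image of $I$. It is also a common neighbor of the images of the earlier neighbors of $v_j$, which leaves at most $D_j$ choices. ∎

The next lemma is the heart of the analysis.

**Lemma 4.4 (Work bound).** *There is a constant $C$ such that for every plan, $\tau_0\le CU$ and*
$$P_{i-1}\,c_i\,\tau_i\le CU\qquad\text{for } i=1,\dots,k.$$

*Proof.* Let $K$ be an independent set of $H$. Call a vector $x\ge1$ *$K$-admissible* if

- $x_v\le n$ for $v\in K$;
- $x_u\le 2k\alpha$ for $u\notin K$;
- $x_ux_v\le4kM$ for every edge $uv$ with $v\in K$.

Since $\alpha^2\le M$, every edge then satisfies $x_ux_v\le4k^2M$. So the vector with entries $\max\{1,x_v/4k^2\}$ is feasible in the definition of $U$, and therefore $\prod_v x_v=O(U)$. We will check the third condition using the implication
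$$x_u\le\min\{2k\alpha,\,2d_v\}\quad\Longrightarrow\quad \rho_v\,x_u\le 4kM. \tag{1}$$

By (1), the vector $b$ is $I$-admissible, so $\tau_0=O(U)$. For $i\le|I|$ we have $P_{i-1}c_i\le\prod_{j\le i}\rho_{v_j}$, and the lemma follows in this case.

Now let $i>|I|$, $S=S_{i-1}$ and $w=v_i$. Fix an independent set $K\subseteq S$. It suffices to bound the contribution of the partial maps on $S$ that have $K$ as a kernel, since there are at most $2^k$ choices of $K$. Define $x$ outside $w$ by
$$x_u=\begin{cases}\rho_u& u\in K,\\ \min\big(\{2k\alpha,\ |V_u|\}\cup\{2d_v: v\in K,\ uv\in E(H)\}\big)& u\in S\setminus K,\\ b_u& u\text{ comes after }w.\end{cases}$$
The vertices after $w$ are not in $I$. Hence every $u\notin K\cup\{w\}$ satisfies the hypothesis of (1) for each of its neighbors $v\in K$. As in Claim 4.3(b), the contribution of $K$ to $P_{i-1}c_i\tau_i$ is at most
$$c_i\cdot\prod_{v\in K}|V_v|\cdot\prod_{u\notin K\cup\{w\}}x_u. \tag{2}$$

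*Case 1: $w$ has no neighbor in $K$.* Set $x_w=c_i\le\rho_w$. We claim that $x$ is $(K\cup\{w\})$-admissible. Only the edges $uw$ remain to be checked. If $u$ comes after $w$, then $x_u\le\min\{2k\alpha,2d_w\}$ and (1) applies. If $u$ comes before $w$, then $x_wx_u\le2d_u|V_u|\le4m$. Thus (2) is at most $\prod_vx_v=O(U)$.

*Case 2: $w$ has a neighbor $v\in K$.* Set $x_w=\min\{c_i,2\alpha\}$. By (1), $x$ is $K$-admissible. If $c_i\le2\alpha$, then (2) is again at most $\prod_ux_u$. Otherwise, we use that $\rho_v\ge M/\alpha$, which follows from $M\le n\alpha$. This gives
$$|V_v|\,c_i\le 2d_v|V_v|\le4M\le2\rho_v\cdot2\alpha=2x_vx_w .$$
So (2) is at most $2\prod_ux_u=O(U)$. ∎

By Claim 4.3(b) with $i=0$, we also get $|\Phi|=O(U)$, and hence $n_H=O^*(U)$.

## 5 The algorithm for bounded arboricity

Let $T\ge|\Phi|$, and set
$$\delta=\frac{\varepsilon}{2k2^k},\qquad W=\frac{kCU}{\delta T},\qquad B=4kW .$$
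For a given plan, define the rates
$$r_0=1,\qquad r_i=\frac{\tau_i}{\delta T}\ \ (1\le i<k),\qquad r_k=\frac1{4kT}.$$

We use a branching process. A *particle* at depth $i$ carries a partial map on $S_i$. For $1\le i\le k$, a particle at depth $i-1$ performs $\mathrm{Poisson}(c_ir_i/r_{i-1})$ independent trials from Claim 4.3(a). Each successful trial creates a particle at depth $i$. A *hit* is a particle at depth $k$ whose map is in $\Phi$. We charge unit time for drawing a Poisson variable.

> **Sample**
> 1. Choose a uniform plan, and run the process from the empty map.
> 2. If more than $B+k$ trials are needed, stop and fail.
> 3. If there is exactly one hit, return its map. Otherwise fail.

> **Check**$(\varphi)$
> 1. Choose a uniform plan. Run $k$ independent processes, from the particles $\varphi|_{S_0},\dots,\varphi|_{S_{k-1}}$.
> 2. If more than $B$ trials are needed in total, stop and reject.
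> 3. Accept if and only if there is no hit.

Each procedure takes time $O(B+1)$. Let $a(\varphi)$ be the probability that Check$(\varphi)$ accepts.

**Claim 5.1.** Sample *returns each $\varphi\in\Phi$ with probability $r_k\,a(\varphi)$.*

*Proof.* Fix the plan, and consider the process without truncation. Let $N\sim\mathrm{Poisson}(\mu)$, and let $X,X_1,X_2,\dots$ be independent and identically distributed. The identity $j\Pr[N=j]=\mu\Pr[N=j-1]$ gives, for every nonnegative $F$,
$$\mathbb E\sum_{j\le N}F\big(X_j,\{X_l\}_{l\le N,\,l\ne j}\big)=\mu\,\mathbb E F\big(X,\{X_l\}_{l\le N}\big).$$

The probability of returning $\varphi$ is the expected number of particles at depth $k$ that carry $\varphi$, are the only hit, and belong to a run with at most $B+k$ trials. Apply the identity at each of the $k$ ancestors of such a particle, letting $X_j$ be a trial together with all its descendants.

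The $i$th application singles out one trial, which must produce $\varphi|_{S_i}$. It contributes the factor $(c_ir_i/r_{i-1})/c_i$. The remaining trials of that ancestor form an independent copy of the ordinary process.

The factors multiply to $r_k$. What remains is the probability that the $k$ independent processes have no hit and use at most $B$ trials. Averaging over the plan proves the claim. ∎

**Lemma 5.2.** *All but $\varepsilon T$ maps $\varphi\in\Phi$ have $a(\varphi)\ge2^{-k-1}$.*

*Proof.* Fix a plan $I$. A particle at depth $i$ has, in expectation, $r_j/r_i$ descendants carrying any given extension to $S_j$. Since $r_i\le\tau_i/(\delta T)$ for $i\ge1$, Lemma 4.4 bounds the expected number of trials starting from the empty map by
$$\sum_{i=1}^kP_{i-1}c_ir_i\le W .$$

For $1\le i<k$, call a partial map $\psi$ on $S_i$

- *sociable* if it has more than $\tau_i/\delta$ extensions in $\Phi$;
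- *costly* if the process started from $\psi$ makes more than $W$ trials in expectation.

There are at most $\delta T/\tau_i$ sociable maps on $S_i$, because $|\Phi|\le T$. Each partial map on $S_i$ occurs $r_i$ times in expectation in the full process. So there are at most $1/r_i=\delta T/\tau_i$ costly maps on $S_i$.

By Claim 4.3(b), at most $2k\delta T$ members of $\Phi$ have both kernel $I$ and a sociable or costly prefix. Summing over the plans excludes at most $\varepsilon T$ members of $\Phi$.

Let $\varphi$ be any other member, and let $I$ be a kernel of $\varphi$. Then $I$ is a maximal independent set, so Check selects its plan with probability at least $2^{-k}$. Condition on this choice.

The $k$ processes make at most $kW=B/4$ trials in expectation. The process from the empty map has at most $Tr_k=1/(4k)$ hits in expectation. The process from depth $i\ge1$ has at most $(\tau_i/\delta)\,r_k/r_i=1/(4k)$. By Markov's inequality, Check accepts with probability at least $1/2$. ∎

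Applying Lemma 3.1 with $\theta=r_k$ gives the following.

**Corollary 5.3.** *Given $T\ge|\Phi|$, one can estimate $|\Phi|$ to within $3\varepsilon T$, with probability at least $3/4$, in time $(1+U/T)\cdot\mathrm{poly}(1/\varepsilon)$.*

## 6 The algorithm for bounded expansion

In this section $G\in\mathcal G$. All $o(1)$ terms depend only on $\mathcal G$ and $H$, and we assume that $n$ is large. We use one published result about such families.

**Fact 6.1** ([NO08]). *For every $r$ there is a polynomial $p$, depending on $\mathcal G$ and $r$, with the following property. Take a collection of connected subgraphs of $G\in\mathcal G$, each of radius at most $r$, such that every vertex lies in at most $t$ of them. Join two subgraphs if they intersect or are adjacent. The resulting graph has average degree at most $p(t)$.*

### 6.1 Local elimination forests

An *elimination forest* of $H$ is a rooted forest on $V(H)$ in which every edge of $H$ joins an ancestor to a descendant, and every subtree $A_v$, rooted at $v$, is connected in $H$. Thus $N(A_v)$ consists of ancestors of $v$ and includes the parent of $v$, if there is one. Disjoint subtrees are non-adjacent.

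Given sets $O(y)\subseteq V(G)$, we say that an embedding $\varphi$ *follows* the forest if
$$\varphi(N(A_v))\subseteq O(\varphi(v))\quad\text{for every }v\in V(H).$$
We write $O^{-1}(z)=\{y:z\in O(y)\}$.

**Lemma 6.2.** *There are sets $O(y)$ of size at most $\Lambda=n^{o(1)}$ such that:*

*(a) a deterministic procedure, given $y$, finds the neighbors of $y$ and the sets $O(y)$ and $O^{-1}(y)$ with $q(y)$ queries, where $\sum_yq(y)\le n^{1+o(1)}$;*

*(b) every embedding of $H$ follows some elimination forest.*

Call a family of lists indexed by $V(G)$ *cheap* if each list can be computed deterministically on its own, and the query costs sum to $n^{1+o(1)}$. We first prove one stage of the construction.

**Claim 6.3.** *Let $\Gamma$ be a $D$-degenerate graph on $V(G)$, for a known $1\le D=n^{o(1)}$, whose neighbor lists $\Gamma(y)$ are cheap. There are sets $O_\Gamma(y)\subseteq\Gamma(y)$ of size $n^{o(1)}$ such that $O_\Gamma$ and $O_\Gamma^{-1}$ are cheap and the following holds. Every nonempty set $X$ of at most $k$ vertices contains a vertex $y$ with $\Gamma(y)\cap X\subseteq O_\Gamma(y)$.*

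*Proof.* Let $\omega_0(y)$ be one plus the cost of listing $\Gamma(y)$, and define
$$\omega_{i+1}(y)=\omega_i(y)+\sum_{z\in\Gamma(y)}\min\{\omega_i(y),\omega_i(z)\}.$$

By induction, $\omega_i(y)$ can be computed with at most $\omega_i(y)$ queries. To compute $\omega_{i+1}(y)$, first compute $\omega_i(y)$. Then run the computation of $\omega_i(z)$ for each neighbor $z$, stopping it if it needs more than $\omega_i(y)$ queries. A stopped computation certifies that $\omega_i(z)>\omega_i(y)$.

Orient $\Gamma$ with outdegrees at most $D$, and charge each edge to its tail. This gives
$$\sum_y\omega_{i+1}(y)\le(2D+1)\sum_y\omega_i(y).$$
Take $\ell=\big\lceil\sqrt{\log n/\log(2D+1)}\,\big\rceil$. Then $\ell\to\infty$ and $\sum_y\omega_\ell(y)\le n^{1+o(1)}\le n^2$.

Let $\lambda=n^{2k/\ell}=n^{o(1)}$. Call a round $i\in\{0,\dots,\ell-1\}$ *calm* for $y$ if $\omega_{i+1}(y)\le\lambda\omega_i(y)$. Define
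$$O_\Gamma(y)=\{z\in\Gamma(y):\ \omega_i(z)\ge\omega_i(y)\text{ for some round }i\text{ that is calm for }y\}.$$
Each calm round contributes at most $\lambda$ vertices, so $|O_\Gamma(y)|\le\ell\lambda$.

Since $1\le\omega_0(y)\le\omega_\ell(y)\le n^2$, fewer than $\ell/k$ rounds are not calm for $y$. Therefore the vertices of $X$ have a common calm round $i$. The vertex of $X$ that minimizes $\omega_i$ has the required property.

Finally, computing $\omega_\ell(y)$ determines $O_\Gamma(y)$. Computing $\omega_\ell(z)$ identifies, for each $i$, the neighbors $y$ with $\omega_i(y)\le\omega_i(z)$, together with their weights. For each such $y$, running the computation of $\omega_{i+1}(y)$ for at most $\lambda\omega_i(y)$ queries decides whether round $i$ is calm. So $O_\Gamma^{-1}(z)$ costs at most $(\ell\lambda+1)\omega_\ell(z)$ queries. ∎

*Proof of Lemma 6.2.* Let $\Gamma_1=G$. Given $\Gamma_j$, let $O_j=O_{\Gamma_j}$, and obtain $\Gamma_{j+1}$ by turning every set $O_j(y)$ into a clique. We check that Claim 6.3 applies at each of the first $k$ stages.

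The neighbor lists of $G$ are cheap because $m=O(n)$. To list $\Gamma_{j+1}(z)$, compute $\Gamma_j(z)$, $O_j^{-1}(z)$, and $O_j(y)$ for all $y\in O_j^{-1}(z)$. Each $y$ is used by $n^{o(1)}$ vertices $z$, so these lists are cheap too.

For the degeneracy, define
$$Q_1(z)=\{z\},\qquad Q_{j+1}(z)=Q_j(z)\cup\bigcup_{y\in O_j^{-1}(z)}Q_j(y).$$
By induction, these sets induce connected subgraphs of $G$ of radius $O(1)$, and every vertex lies in $n^{o(1)}$ of them. Moreover, the sets $Q_j$ of two vertices adjacent in $\Gamma_j$ intersect or are adjacent. Applying Fact 6.1 to all subcollections shows that $\Gamma_j$ is $n^{o(1)}$-degenerate.

Set $O(y)=\bigcup_{j\le k}O_j(y)$. Part (a) follows.

For (b), fix an embedding $\varphi$ and eliminate the vertices of $H$ one at a time. To eliminate a vertex is to delete it and turn its remaining neighbors into a clique. We maintain that $\varphi$ maps the graph remaining at stage $j$ into $\Gamma_j$. At stage $j$, apply Claim 6.3 to the image of that graph, and eliminate the vertex $v$ it provides. The remaining neighbors of $v$ are mapped into $O_j(\varphi(v))$, so the invariant is preserved.

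Let $A_v$ be the component containing $v$ in the subgraph of $H$ induced by $v$ and the vertices eliminated before it. These sets are the subtrees of an elimination forest. The neighbors of $v$ at the time of its elimination are exactly $N(A_v)$. Hence $\varphi$ follows this forest. ∎

### 6.2 Free vertices and flaps

There are finitely many collections of subsets of $V(H)$, and $\mathcal G$ is closed under subgraphs. So there is a constant $s_0$ such that it suffices to take $s=s_0$ in the definition of a flap system. Put
$$R=k(s_0+1)(\Lambda+1)^k=n^{o(1)}.$$

Fix an elimination forest $F$, a vertex $v$, and images for the vertices of $N(A_v)$. An *alternative at $v$* is an extension $\chi$ of these images to $A_v$ such that

- $\chi$ is injective on $A_v$;
- $\chi$ preserves all edges with an endpoint in $A_v$;
- $\chi(N(A_u))\subseteq O(\chi(u))$ for all $u\in A_v$.

Let $Y_v$ be the set of values $\chi(v)$ over all alternatives. For an embedding $\varphi$ that follows $F$, we take the images of $N(A_v)$ from $\varphi$, so that $\varphi(v)\in Y_v$. Call $v$ *free* if $|Y_v|>R$. Let $L(\varphi,F)$ be the set of free vertices that have no free proper descendant.

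**Claim 6.4.** *(a) The subtrees $A_v$ with $v\in L(\varphi,F)$ form a flap system.*

*(b) Given $F$, a set $L$, and images for the vertices of $L$, at most $R^k$ embeddings $\varphi$ follow $F$, have $L(\varphi,F)=L$, and take these images.*

*Proof.* (a) The subtrees are disjoint, connected and non-adjacent. For each of them we choose $s_0$ alternatives greedily, avoiding the set $X$ that consists of $\varphi(V(H))$ and the images chosen so far. We always have $|X|\le k(s_0+1)$.

If $\chi(A_v)$ meets $X$, then $\chi(v)$ can be reached from $X$ in fewer than $k$ steps, each going from a vertex $y$ to a member of $O(y)$. At most $R$ vertices can be reached in this way. Since $|Y_v|>R$, some alternative avoids $X$. Therefore $G$ contains the $s_0$-fold replication, which consequently belongs to $\mathcal G$.

(b) Going upward from $L$, each ancestor has at most $\Lambda$ possible images. Every other vertex $v\notin L$ is not free. Going downward, it has at most $R$ possible images once its ancestors are fixed. ∎

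### 6.3 The sampler

**Lemma 6.5.** *Let $H$ be exposed. Given $T\ge n_H$, one can estimate $n_H$ to within $3\varepsilon T$, with probability at least $3/4$, using $n^{o(1)}(1+n^f/T)\cdot\mathrm{poly}(1/\varepsilon)$ expected queries.*

*Proof.* By Claim 6.4, we always have $|L(\varphi,F)|\le f$, and hence $n_H\le n^{f+o(1)}$. Moreover, only $O(n^{f-1}R^k)$ embeddings follow some forest $F$ with $|L(\varphi,F)|<f$. If this bound exceeds $\varepsilon T/2$, read the whole graph. This takes $O(n)$ queries, which is within the claimed bound. Assume otherwise.

A *shape* is a pair $(F,L)$ such that the subtrees rooted at $L$ form a flap system of size $f$. There are $O(1)$ shapes. Because $H$ is exposed, every vertex of $H$ lies in $A_v\cup N(A_v)$ for some $v\in L$. Given a shape and a tuple $(y_v)_{v\in L}$ of vertices of $G$, we run the following procedure.

> **List**
> 1. For each $v\in L$, let $X(y_v)$ be the set of vertices reached from $y_v$ in at most $k$ steps along $O^{-1}$. Run the procedure of Lemma 6.2(a) on all of them.
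> 2. Map each $v\in L$ to $y_v$. Branch over the images of the vertices in $\bigcup_{v\in L}N(A_v)$, taking the images of $N(A_v)$ from $O(y_v)$.
> 3. Go through the vertices $u\in A_v\setminus\{v\}$, for $v\in L$, from the top down. Compute $Y_u$. Abandon the branch if $|Y_u|>R$, and otherwise branch over $Y_u$.
> 4. Check each complete map, and list it if it is counted by $n_H$.

Step 3 needs no new queries, since every alternative at such a vertex $u$ maps $A_u$ into $X(y_v)$. There are at most $R^k$ complete maps. They include every counted embedding $\varphi$ that follows $F$ and has $L(\varphi,F)=L$ and $\varphi(v)=y_v$ for all $v\in L$.

Each vertex belongs to at most $(\Lambda+1)^k$ of the sets $X(y)$. By Lemma 6.2(a), List therefore makes $n^{o(1)}$ queries on average over the $n^f$ tuples.

We abort List, with empty output, after $B=n^{f+o(1)}/(\varepsilon T)$ queries. By Markov's inequality, at most $n^{f+o(1)}/B$ tuples are aborted, and each would have listed at most $R^k$ embeddings. For a suitable choice of the $o(1)$ term in $B$, at most $\varepsilon T/2$ embeddings are lost over all shapes.

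Sample chooses a uniform shape and a uniform tuple, runs List, and returns each listed embedding with probability $R^{-k}$. Check$(\varphi)$ chooses a uniform shape, runs List on $\varphi|_L$, and accepts if $\varphi$ is listed. These procedures satisfy Lemma 3.1 with $\theta=1/(n^fR^k)$ and constant $a_0$. Sample makes $n^{o(1)}$ queries in expectation, and Check makes at most $B$. The bound follows. ∎

## 7 Finalizing

*Proof of Theorems 1 and 2, and of Theorem 4(1).* Given $T\ge n_H$, we can estimate $n_H$ to within $\varepsilon T/8$ with failure probability at most $n^{-2k}$. For bounded arboricity, apply Corollary 5.3 to every profile with $\varepsilon$ divided by $O(\log^kn)$, take medians of $O(\log n)$ repetitions, and add the results. For bounded expansion, apply Lemma 6.5 and take a median.

Try $T=n^k,n^k/2,\dots$, and return the first estimate that is at least $T/4$. Return zero if $T$ drops below one.

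Suppose that all estimates are accurate. If the search continues past $T$, then $n_H\le T/2$, so the next guess is again an upper bound. If it stops at $T$, then $n_H\ge T/8$, so the relative error is at most $\varepsilon$. In particular, all guesses that are used satisfy $T\ge n_H$. Since $n_H=O^*(U)$, respectively $n_H\le n^{f+o(1)}$, the total cost is as stated.

Finally, run in parallel an algorithm that reads $G$ and counts by brute force in time $O(n^k)$. This caps the number of queries at $O(n+m)$, and makes the contribution of failures to the expected cost negligible. ∎

## 8 Lower bounds

Each construction is a family of graphs indexed by a string of $N$ bits, in which the answer to any query depends on at most one bit. Distinguishing the zero string from a uniform string with $r$ ones then requires $\Omega(N/r)$ queries. Indeed, an execution with $q$ queries on the zero string touches one of the $r$ positions with probability at most $qr/N$.

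*Proof of Theorem 3, cases 1–3.* Let $x$ attain $U$. We first show that some edge $uv$ has $x_ux_v=M$. Suppose that none does. No coordinate can be increased, so each one equals $n$, or equals $\alpha$ and has a neighbor exceeding $\alpha$. Then some edge has product at least $n\alpha\ge M$, a contradiction.

Replace each $w\in V(H)$ by a class of $\lceil x_w/C'\rceil$ vertices, where $C'$ is a large constant. Replace every edge other than $uv$ by a complete bipartite graph. Let $A$ and $B$ be the classes of $u$ and $v$, and add new classes $A'=\{a':a\in A\}$ and $B'=\{b':b\in B\}$.

Assign a bit to each pair $(a,b)\in A\times B$. If the bit is zero, insert the edges $ab'$ and $a'b$. If it is one, insert $ab$ and $a'b'$ in the same adjacency-list positions. Degrees do not depend on the bits, and every query, including an edge sample, depends on at most one bit.

The graph is contained in a union of $O(1)$ complete bipartite graphs. Each has $O(M/C'+1)$ edges and a side of size at most $\alpha/C'+1$. For large $C'$ and small $c$, the required bounds on vertices, edges and arboricity therefore hold. Pad the graph with isolated vertices.

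Each one-bit creates $\Omega(U/M)$ embeddings that respect the classes, and these embeddings are induced. So $r=O(\lceil TM/U\rceil)$ ones, out of $N=\Theta(M)$ bits, give $n_H\ge T$. It remains to show that $n_H=0$ for the zero string.

1. Color the class of $w$ with $w$, and give all other vertices an unused color. There is no edge between colors $u$ and $v$.
2. A core other than $K_2$ has minimum degree at least two. Map $B'$ to another neighbor of $u$, and $A'$ to another neighbor of $v$. This gives a homomorphism to $H-uv$, so the graph contains no copy of the core $H$.
3. An induced copy of a twin-free graph uses at most one vertex from each class. A vertex of $A'\cup B'$ would have degree at most one in it. The remaining classes induce only $H-uv$. ∎

*Proof of Theorem 3, case 4.* Among the minimum vertex covers of $H$, let $K$ be one that induces the fewest edges. Consider families $\mathcal F$ of subsets of $K$ that contain all singletons and are closed under taking subsets. Let $G(\mathcal F)$ consist of $H[K]$ and, for each $S\in\mathcal F$, a class of $\Theta(n)$ new vertices with neighborhood $S$.

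Choose a minimal $\mathcal F$ for which there is an embedding $\varphi$ of $H$ in $G(\mathcal F)$. The set $K'=\varphi^{-1}(K)$ is a minimum vertex cover of $H$, so exactly $\iota$ vertices are mapped outside $K$.

We claim that $\mathcal F$ contains a set of size at least two. Otherwise all vertices outside $K'$ are leaves. Each vertex of $K'$ is then adjacent to exactly one of them, by the minimality of $K'$ and twin-freeness. As $H$ is not a matching, $H[K']$ has an edge. Exchanging one of its endpoints for that endpoint's leaf gives a minimum cover that induces fewer edges than $K'$, and hence fewer than $K$. This is a contradiction.

Let $S$ be a maximal member of $\mathcal F$ with $|S|\ge2$. By minimality, $G(\mathcal F\setminus\{S\})$ has no copy of $H$, and enlarging its classes does not create one. Every $v\notin K'$ can be moved to the class of $\varphi(N(v))$. By twin-freeness, at most one such $v$ needs the class $S$.

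Add $\Theta(n)$ gadgets to $G(\mathcal F\setminus\{S\})$, each with $|S|$ vertices and one bit. If the bit is zero, the gadget attaches one leaf to each vertex of $S$. If it is one, all these edges go to a single gadget vertex.

The arboricity is at most $k$, and every query depends on at most one bit. The zero string gives no copy, while $r$ ones give $\Omega(rn^{\iota-1})$ embeddings. This yields the bound $\Omega(\min\{n,n^\iota/T\})$. ∎

*Proof of Theorem 4(2).* Take a flap system of size $f$. If $H$ is exposed, let $Z$ be one of its flaps. Otherwise, choose the system so that
$$Z=V(H)\setminus\bigcup_i(A_i\cup N(A_i))$$
is nonempty. Start with $H-Z$, and replicate each of its flaps $s=\Theta(n)$ times.

Add $s$ gadgets, each with one bit. A gadget consists of a copy of the vertex set $Z$ and one spare vertex for every edge between $Z$ and $N(Z)$. If the bit is one, the copy of $Z$ has all its edges from $H$. If it is zero, the copy is isolated, and each edge from $N(Z)$ goes to its spare vertex instead. Every query depends on at most one bit. Spare vertices get an unused color, and the other vertices keep their colors from $H$.

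If $H$ is exposed, all these graphs belong to $\mathcal G$, and $r$ ones give $rs^{f-1}$ embeddings. Otherwise, the graphs with at most one bit set belong to $\mathcal G$, and a single one gives $s^f$ embeddings.

The zero string gives no colored copy. Its graph maps homomorphically to $H-Z$ if $H-Z$ has an edge, and it is bipartite otherwise. So it contains no copy of $H$ when $H$ is a core other than $K_2$. Both lower bounds follow. ∎

*Proof of Corollary 5.* In a planar graph every flap $A$ has $|N(A)|\le2$, since otherwise three copies of $A$ yield a $K_{3,3}$ minor. If $H$ is 3-connected, this forces $A\cup N(A)=V(H)$. As $V(H)$ is itself a flap, $f=1$ and $H$ is exposed. Theorem 4(1) applies.

In the subdivided $K_{1,3}$, the three leaves form a flap system. Four flaps would have to be the leaves and the center, but the center has three neighbors. So $f=3$. Use the preceding construction with $Z$ consisting of the center. The zero string gives a forest of stars, which has no copy of $H$, and a single one gives $\Theta(n^3)$ copies. ∎

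## References

- [AKK19] S. Assadi, M. Kapralov, S. Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. ITCS 2019.
- [BR21] M. Bressan, M. Roth. Exact and approximate pattern counting in degenerate graphs: new algorithms, hardness results, and complexity dichotomies. FOCS 2021.
- [Bre21] M. Bressan. Faster algorithms for counting subgraphs in sparse graphs. Algorithmica, 2021.
- [CN85] N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. SIAM J. Comput., 1985.
- [CS19] A. Czumaj, C. Sohler. A characterization of graph properties testable for general planar graphs with one-sided error. FOCS 2019.
- [ELRR25] T. Eden, R. Levi, D. Ron, R. Rubinfeld. Approximately counting and sampling Hamiltonian motifs in sublinear time. STOC 2025.
- [ELRS17] T. Eden, A. Levi, D. Ron, C. Seshadhri. Approximately counting triangles in sublinear time. SIAM J. Comput., 2017.
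- [ER18] T. Eden, W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. APPROX 2018.
- [ERS18] T. Eden, D. Ron, C. Seshadhri. On approximating the number of $k$-cliques in sublinear time. STOC 2018.
- [ERS19] T. Eden, D. Ron, C. Seshadhri. Sublinear time estimation of degree distribution moments: the arboricity connection. SIAM J. Discrete Math., 2019.
- [ERS20] T. Eden, D. Ron, C. Seshadhri. Faster sublinear approximations of $k$-cliques for low arboricity graphs. arXiv, 2018; SODA 2020.
- [ERV25] T. Eden, R. Rubinfeld, A. Vasilyan. Testable algorithms for approximately counting edges and triangles in sublinear time and space. arXiv, 2025.
- [FGP20] H. Fichtenberger, M. Gao, P. Peng. Sampling arbitrary subgraphs exactly uniformly in sublinear time. ICALP 2020.
- [GRS11] M. Gonen, D. Ron, Y. Shavitt. Counting stars and other small subgraphs in sublinear time. SIAM J. Discrete Math., 2011.
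- [HJW22] T. Huynh, G. Joret, D. R. Wood. Subgraph densities in a surface. Combin. Probab. Comput., 2022.
- [HW22] T. Huynh, D. R. Wood. Tree densities in sparse graph classes. Canad. J. Math., 2022.
- [KLM89] R. Karp, M. Luby, N. Madras. Monte-Carlo approximation algorithms for enumeration problems. J. Algorithms, 1989.
- [Liu21] C.-H. Liu. Homomorphism counts in robustly sparse graphs. arXiv, 2021.
- [LPP95] R. Lyons, R. Pemantle, Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. Ann. Probab., 1995.
- [NO08] J. Nešetřil, P. Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. European J. Combin., 2008.
- [WT24] R. Wang, Y. Tao. Join sampling under acyclic degree constraints and (cyclic) subgraph sampling. ICDT 2024.
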